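\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\dgA}{dg\mathcal A}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\cone}{cone}
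\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The algebraic model for rational $S^1$-spectra]{A short proof of the algebraic model for rational $S^1$-equivariant spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that rational $S^1$-equivariant spectra are Quillen equivalent to differential graded objects in Greenlees' abelian category $\cA$. On both sides the sphere is the fibre of a map $U\to W$ for which the endomorphisms of $U\oplus W$ form the same triangular matrix ring. This ring is formal because its off-diagonal entry has projective dimension one. The standard compact generators are, up to shift, cones of maps between summands of $U\oplus W$, so Morita theory finishes the proof.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be the circle group and $\cF$ its set of finite subgroups. Let $\cA$ be Greenlees' standard abelian category \cite{G99}, recalled in Section~\ref{s:prelim}. We prove the main theorem of Shipley's paper \cite{Sh02}.

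\begin{theorem}\label{main}
The model category of rational $\T$-spectra is connected by a zig-zag of Quillen equivalences to the model category $\dgA$ of differential graded objects in $\cA$. The derived equivalence takes the sphere $S$ and the basic cells $\sigma_H$ $(H\in\cF)$ to the algebraic basic cells $L_\T$ and $L_H$.
\end{theorem}

\subsection*{Previous proofs}
Two methods are known.

Shipley \cite{Sh02} compares the endomorphism dg categories of the basic cells on the two sides. These have nonzero Massey products of every length, and the comparison is built by induction on generators, using higher Toda brackets. The argument takes as input Greenlees' theorem that the two homotopy categories are equivalent as triangulated categories. Patchkoria later found a gap in the proof that Greenlees' equivalence is triangulated; see \cite[\S1]{BGKS}.

The second method does not need that input. It is due to Greenlees and Shipley \cite{GS18}, who treat all tori. Barnes, Greenlees, K\c{e}dziorek and Shipley \cite{BGKS} give a simplified account for the circle, which is the simplest complete proof that I know of. One passes to diagrams of modules over the Tate square, cellularizes, takes fixed points, passes to chain complexes, proves that a diagram of rings is formal, and then identifies the cellularization with $\dgA$ using a torsion functor. The same approach underlies the adelic models of \cite{BG}, the torsion model of \cite{BGPW}, and the one-dimensional models of \cite{G25}. The equivalence of \cite{BGKS} is also symmetric monoidal. That refinement is not part of Shipley's theorem, and we do not address it.

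\subsection*{What is new}
The new step is a recognition theorem, Theorem~\ref{recognition}. Instead of computing the endomorphisms of the compact generators, we compute those of the noncompact object $U\oplus W$, where
\[
S\longrightarrow U=\widetilde E\cF\xrightarrow{\ \delta\ }W=\Sigma E\cF_+
\]
is the isotropy separation sequence. Its algebraic counterpart is the injective resolution of $L_\T$. On both sides the graded endomorphism ring is
\[
\begin{pmatrix}\Q&0\\ t&\cO\end{pmatrix},
\qquad \cO=\prod_{H\in\cF}\Q[c_H],\qquad t=\cE^{-1}\cO .
\]
To realize the diagonal at the chain level, one chooses a cycle for each $c_H$. To realize the corner, one lifts a two-term projective resolution of $t$. The compact generators are the fibre of $\delta$ and the cones of the $c_H$, so these choices determine their endomorphism dg category, including all its Massey products.

The proof therefore needs no Toda brackets, no Adams spectral sequence and no prior equivalence of homotopy categories. It also needs no equivariant or commutative ring spectra, no diagrams or cellularizations of model categories, and no torsion functor. Its inputs are the model structures in the statement, three classical facts of equivariant stable homotopy theory (listed in Section~\ref{s:top}), and the following general theorem. Both earlier methods use this passage from spectra to chain complexes as well.

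\begin{theorem}[{\cite[Theorem 3.8.2]{SS}, \cite[Corollary 2.16]{Sh07}}]\label{linear}
Let $\cC$ be a simplicial, cofibrantly generated, proper, stable model category. Suppose that $\Ho(\cC)$ has a set of compact generators and that its morphism groups are rational vector spaces. Then $\cC$ is connected by a zig-zag of Quillen equivalences to the category $\Mod\cR$ of dg modules over some small dg category $\cR$ over $\Q$.
\end{theorem}

This applies to orthogonal $\T$-spectra with the rational stable model structure \cite[III.4, IV.6]{MM}, \cite[Chapter 2]{Ba}. It gives no description of $\cR$, and we need none.

The objects that we feed into the recognition theorem, and the maps between them, were studied by Greenlees \cite{G99}. The matrix ring is implicit in his torsion model. We prove everything we need about these objects. The use of Koszul duality in Lemma~\ref{koszul} follows the treatment of free $G$-spectra in \cite{GS11}.

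\section{Preliminaries}\label{s:prelim}

Everything is over $\Q$. Gradings are homological, modules are graded, and $[X,Y]_n=[\Sigma^nX,Y]$. We write $\fib=\Sigma^{-1}\cone$, and $\Loc(-)$ for the localizing subcategory generated by a set of objects. A set of compact objects $G$ \emph{generates} if $X=0$ whenever all $[G,X]_*$ vanish.

\subsection*{The category $\cA$}
Let $\cO=\prod_{H\in\cF}\Q[c_H]$ be the product in graded rings, with $|c_H|=-2$. Let $e_H$ be the idempotent of the factor $H$. The set $\cE$ of Euler classes is multiplicatively generated by the elements $c_H+(1-e_H)$. Inverting such an element just inverts $c_H$ in the factor $H$, so $t=\cE^{-1}\cO$ is a graded ring. There is an exact sequence
\begin{equation}\label{tate}
0\to\cO\to t\to J\to0,\qquad J=\bigoplus_H J_H,\qquad J_H=\Q[c_H^{\pm1}]/\Q[c_H].
\end{equation}
For an $\cO$-module $N$, we have $N=\cE^{-1}N$ exactly when each $c_H$ acts invertibly on $e_HN$. We call $N$ \emph{torsion} if $\cE^{-1}N=0$. This holds exactly when $N=\bigoplus_He_HN$ and each $c_H$ acts locally nilpotently.

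An object of $\cA$ is an $\cO$-module map $\beta\colon N\to t\otimes V$, with $V$ a graded vector space, such that $\cE^{-1}\beta$ is an isomorphism. A morphism is a compatible pair of maps $N\to N'$ and $V\to V'$. Kernels, cokernels and sums are computed on $N$ and on $V$. The category $\dgA$ consists of objects of $\cA$ with a differential of degree $-1$. In its model structure the cofibrations are the monomorphisms and the weak equivalences are the quasi-isomorphisms \cite[Appendix B]{G99}.

For a graded vector space $V$ and a torsion module $C$, put
\[
e(V)=(t\otimes V\xrightarrow{\ =\ }t\otimes V),\qquad f(C)=(C\to0).
\]
The algebraic basic cells are $L_\T=(\cO\to t)$ and $L_H=\Sigma f(\Q_H)$, where $\Q_H=\Q[c_H]/(c_H)$.

\subsection*{Morita theory}
From now on $\cM$ denotes either $\dgA$, or the category $\Mod\cR$ of right dg modules over a small dg category with the projective model structure. Every object of $\dgA$ is cofibrant, and every object of $\Mod\cR$ is fibrant.

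In both cases $\cM$ has Hom complexes and tensor products with chain complexes, and the pushout-product axiom holds. For $\dgA$ this is because the pushout product of monomorphisms $K\to K'$ and $X\to X'$ is a monomorphism with cokernel $(K'/K)\otimes(X'/X)$, which is acyclic if either factor is. We use the usual consequences. The category $\Ho(\cM)$ is triangulated by shifts and mapping cones, and its sums are direct sums. If $X$ is cofibrant and $Y$ is fibrant, then $H_*\Hom(X,Y)=[X,Y]_*$.

The following lemma is standard \cite{Ke,SS}. We include its proof.

\begin{lemma}\label{morita}
Let $\cB$ be a small dg category and $G\colon\cB\to\cM$ a dg functor. Suppose that each $G(b)$ is cofibrant and is compact in $\Ho(\cM)$, and that the maps $H_*\cB(b,b')\to[G(b),G(b')]_*$ are bijective. Then
\[
-\otimes_\cB G\colon\Mod\cB\rightleftarrows\cM\colon\Hom(G,-)
\]
is a Quillen adjunction whose derived left adjoint is fully faithful. It is a Quillen equivalence if the $G(b)$ generate.
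\end{lemma}

\begin{proof}
The right adjoint preserves fibrations and trivial fibrations because the $G(b)$ are cofibrant. Its derived functor takes $X$ to a module with homology $b\mapsto[G(b),X]_*$, so it preserves sums. Thus both derived functors are exact and preserve sums. The derived unit is an isomorphism on representable modules by hypothesis, and hence on all modules. If the $G(b)$ generate, the derived right adjoint reflects isomorphisms. A triangle identity then shows that the derived counit is an isomorphism too.
\end{proof}

\section{The recognition theorem}

Suppose given cofibrant objects $U$ and $W_H$ $(H\in\cF)$ of $\cM$ such that $U$ and $W=\bigoplus_HW_H$ are fibrant, together with classes
\[
c_H\in[W_H,W_H]_{-2},\qquad\delta\in[U,W]_0 .
\]
There is a ring map $\cO\to[W,W]_*$ which sends a homogeneous element $(a_Hc_H^k)_H$, with $a_H\in\Q$, to the diagonal map $\bigoplus_Ha_Hc_H^k$. Composition then makes $[U,W]_*$ an $\cO$-module.

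\begin{definition}
These data are a \emph{frame} for $\cM$ if the following conditions hold.
\begin{enumerate}
\item[(F1)] $[U,U]_*=\Q$, $[W,U]_*=0$, and $\cO\to[W,W]_*$ is an isomorphism.
\item[(F2)] There is an isomorphism of $\cO$-modules $t\to[U,W]_*$ taking $1$ to $\delta$.
\item[(F3)] The objects $\fib(\delta)$ and $\cone(c_H\colon\Sigma^{-2}W_H\to W_H)$, for $H\in\cF$, are compact and generate $\Ho(\cM)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{recognition}
There is a dg category $\cB$ with the following property. For every $\cM$ with a frame, there is a left Quillen equivalence $\Mod\cB\to\cM$ taking the representable modules to $\fib(\delta)$ and the $\cone(c_H)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the definition of $\cB$.}
Each $J_H$ is a module over the graded principal ideal domain $\Q[c_H]$, which is a direct factor of $\cO$. Hence $J$ has projective dimension at most one over $\cO$, and by \eqref{tate} so does $t$. Fix a projective resolution
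\[
0\to P_1\xrightarrow{\ i\ }P_0\to t\to0
\]
and an element $p\in P_0$ of degree $0$ lifting $1\in t$. Let $P=\cone(i)$. This is a dg $\cO$-module with homology $t$. Form the dg algebra
\[
\Gamma=\begin{pmatrix}\Q&0\\ P&\cO\end{pmatrix},
\qquad\text{with idempotents}\quad
u=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
w=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
We regard $p$, $e_H$ and $c_H$ as elements of $\Gamma$. Let $\cB$ be the full dg subcategory of right $\Gamma$-modules on the objects
\[
B_\T=\fib(p\colon u\Gamma\to w\Gamma),\qquad
B_H=\cone(c_H\colon\Sigma^{-2}e_H\Gamma\to e_H\Gamma)\quad(H\in\cF),
\]
where the maps are left multiplications. None of this depends on $\cM$.

\emph{Step 2: a frame gives a quasi-isomorphism $\Gamma\to\End(U\oplus W)$.}
Each $W_H$ is a retract of $W$, so it is fibrant, and we may represent $c_H$ by a cycle in $\End(W_H)$. The diagonal formula above now defines a map of dg algebras
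\[
\cO=\prod_H\Q[c_H]\longrightarrow\prod_H\End(W_H)\longrightarrow\End(W).
\]
So $M=\Hom(U,W)$ is a dg $\cO$-module, and $H_*M\cong t$ by (F2).

Since $P_0$ is projective, the map $P_0\to t\cong H_*M$ lifts to an $\cO$-linear map $g_0$ from $P_0$ to the cycles of $M$. The map $g_0i$ lands in the boundaries. Since $P_1$ is projective, $g_0i=dg_1$ for an $\cO$-linear map $g_1\colon P_1\to M$ of degree one. Thus $g=(g_0,g_1)\colon P\to M$ is a quasi-isomorphism of dg $\cO$-modules, and $g(p)$ represents $\delta$. Because $g$ is $\cO$-linear, we obtain a map of dg algebras
\[
\Gamma=\begin{pmatrix}\Q&0\\ P&\cO\end{pmatrix}\longrightarrow
\begin{pmatrix}\End(U)&\Hom(W,U)\\ \Hom(U,W)&\End(W)\end{pmatrix}=\End(U\oplus W).
\]
By (F1) it is a quasi-isomorphism on the other three entries as well.

\emph{Step 3: passage to the generators.}
Step 2 gives a dg functor $G=-\otimes_\Gamma(U\oplus W)$ from right $\Gamma$-modules to $\cM$, and shows that
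\[
H_*\Hom_\Gamma(X,Y)\longrightarrow[GX,GY]_*
\]
is bijective for $X=Y=\Gamma$. In each variable this property passes to summands and shifts, and to cones by the five lemma. It therefore holds for all $X,Y\in\cB$.

The functor $G$ takes $u\Gamma$, $w\Gamma$ and $e_H\Gamma$ to $U$, $W$ and $W_H$. Hence $G(B_\T)$ and $G(B_H)$ are cofibrant models of $\fib(\delta)$ and $\cone(c_H)$. By (F3), Lemma~\ref{morita} applied to $G|_\cB$ gives the required Quillen equivalence.
\end{proof}

It remains to exhibit a frame on each side.

\section{The algebraic frame}

Call a torsion module $D$ \emph{divisible} if each $c_H$ acts surjectively on $e_HD$. For example, $J$ is divisible. For $X=(\beta\colon N\to t\otimes V)$, the definition of morphisms gives
\begin{equation}\label{homs}
\Hom(X,e(V'))=\Hom_\Q(V,V'),\qquad\Hom(X,f(D))=\Hom_\cO(N,D).
\end{equation}

\begin{lemma}\label{inj}
The objects $e(V)$, and the objects $f(D)$ with $D$ divisible, are injective in $\cA$. Every object of $\cA$ embeds in an object $e(V)\oplus f(D)$ with $D$ divisible.
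\end{lemma}

\begin{proof}
The injectivity of $e(V)$ is clear from \eqref{homs}. For $f(D)$ it suffices to show that $\Ext^1_\cO(N,D)=0$ for every object $\beta\colon N\to t\otimes V$ of $\cA$.

Consider the class of $\cO$-modules $C$ with $\Ext^s_\cO(C,D)=0$ for all $s>0$. It contains $\cO$, and it is closed under shifts, sums, extensions and kernels of epimorphisms. It contains every torsion module $C$, since
\[
\Ext^s_\cO(C,D)=\prod_H\Ext^s_{\Q[c_H]}(e_HC,e_HD)
\]
and $e_HD$ is an injective graded $\Q[c_H]$-module. By \eqref{tate} it contains $t$, and hence $t\otimes V$. Since $\coker\beta$ is torsion, it contains $\im\beta$. Since $\ker\beta$ is torsion, it contains $N$.

For the last assertion, embed the torsion module $\ker\beta$ in a divisible torsion module $D$, one factor $H$ at a time. As $f(D)$ is injective, the inclusion $f(\ker\beta)\to f(D)$ extends to a map $X\to f(D)$. Together with the canonical map $X\to e(V)$, this gives a monomorphism $X\to e(V)\oplus f(D)$.
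\end{proof}

\begin{lemma}\label{gens}
The objects $L_\T$ and $L_H$ $(H\in\cF)$ are compact and generate $\Ho(\dgA)$.
\end{lemma}

\begin{proof}
For $X=(\beta\colon N\to t\otimes V)$ in $\dgA$, consider the chain maps
\begin{align*}
\alpha_\T&\colon N\oplus V\to t\otimes V,&(n,v)&\mapsto\beta(n)-1\otimes v,\\
\alpha_H&\colon e_HN\to\Sigma^2e_HN,&n&\mapsto c_Hn.
\end{align*}
Then $\Hom(L_\T,X)=\ker\alpha_\T$. Also $\Hom(\Sigma^{-1}L_H,X)=\ker\alpha_H$, because $\beta$ automatically vanishes on $\ker\alpha_H$.

Suppose that $X$ is fibrant. By the pushout-product axiom, $\Hom(-,X)$ takes monomorphisms to surjections, so the underlying object of $X$ is injective in $\cA$. By Lemma~\ref{inj} it is a retract of some $e(V')\oplus f(D)$ with $D$ divisible. Hence $\alpha_\T$ and the $\alpha_H$ are surjective, and their kernels map quasi-isomorphically to their fibres. The fibres preserve quasi-isomorphisms in $X$. So for every $X$ there are natural isomorphisms
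\[
[L_\T,X]_*\cong H_*\fib(\alpha_\T),\qquad[\Sigma^{-1}L_H,X]_*\cong H_*\fib(\alpha_H).
\]
The right sides preserve sums, which proves compactness.

Suppose that all these groups vanish. Then each $c_H$ is invertible on $e_HH_*N$. Hence $H_*N=\cE^{-1}H_*N$, and $H_*\beta$ is an isomorphism. Since $H_*\alpha_\T$ is also an isomorphism, $H_*V=0$. It follows that $H_*N=0$, so $X$ is acyclic.
\end{proof}

\begin{proposition}\label{algframe}
The category $\dgA$ has a frame with $\fib(\delta)\simeq L_\T$ and $\cone(c_H)\simeq L_H$.
\end{proposition}

\begin{proof}
Take $U=e(\Q)$ and $W_H=f(J_H)$, with zero differentials, so that $W=f(J)$. Let $c_H$ be multiplication by $c_H$, and let $\delta$ be given by the quotient map $t\to J$.

For $Y=U$ or $Y=W$, the functor $\Hom(-,Y)$ is exact by Lemma~\ref{inj}, so it commutes with homology. It therefore takes trivial cofibrations to surjective quasi-isomorphisms. These are surjective on cycles, so $Y$ is fibrant. We may thus compute the groups in (F1) and (F2) by \eqref{homs}. This gives
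\[
[U,U]_*=\Q,\qquad[W,U]_*=0,\qquad[W,W]_*=\prod_H\End_{\Q[c_H]}(J_H)=\cO,
\]
which is (F1), and $[U,W]_*=\Hom_\cO(t,J)$. Multiplication gives a map of exact sequences
\[
\begin{CD}
0@>>>\cO@>>>t@>>>J@>>>0\\
@.@VV{\cong}V@VVV@VV{\cong}V@.\\
0@>>>\Hom_\cO(J,J)@>>>\Hom_\cO(t,J)@>>>\Hom_\cO(\cO,J).
\end{CD}
\]
The middle map is therefore an isomorphism. It takes $1$ to $\delta$, which proves (F2).

Finally, $\delta$ and $c_H\colon\Sigma^{-2}W_H\to W_H$ are epimorphisms with kernels $L_\T$ and $f(\Q_H)$. So $\fib(\delta)\simeq L_\T$ and $\cone(c_H)\simeq L_H$, and (F3) is Lemma~\ref{gens}.
\end{proof}

\section{The topological frame}\label{s:top}

Let $\cT$ be the homotopy category of rational $\T$-spectra. It is generated by the compact objects $S$ and $\T/H_+$ $(H\in\cF)$. By Theorem~\ref{linear} we may identify it, as a triangulated category, with $\Ho(\Mod\cR)$. We use three classical facts; see \cite[II.6, II.9, V]{LMS} and \cite[Appendix A]{GM}.

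\begin{enumerate}
\item[(a)] For closed $H\le\T$, the geometric fixed point functor $\Phi^H$, with values in rational spectra, is exact, preserves sums, and satisfies $\Phi^H\Sigma^\infty Y\simeq\Sigma^\infty Y^H$. A spectrum $X$ is $H$-equivariantly contractible if and only if $\Phi^KX\simeq0$ for all $K\le H$. If $X$ is $H$-contractible for every finite $H$, then $[S,X]_*\cong\pi_*\Phi^\T X$.
\item[(b)] For finite $H$, let $Y_H$ be a based $H$-CW complex with $Y_H^H=S^0$ and with $Y_H^K$ contractible for all $K<H$. Rationally, $\Sigma^\infty Y_H$ is a summand of the $H$-equivariant sphere, split off by an idempotent of the Burnside ring, and $[\Sigma^\infty Y_H,X]^H_*\cong\pi_*\Phi^HX$.
\item[(c)] For finite $H$ there is the Wirthm\"uller isomorphism $[X,\T/H_+]_*\cong[X,S^1]^H_*$.
\end{enumerate}

The basic cell is $\sigma_H=\Sigma^\infty(\T_+\wedge_HY_H)$. By (b) it is a retract of $\T/H_+$, so it is compact, and
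\begin{equation}\label{corep}
[\sigma_H,X]_*\cong\pi_*\Phi^HX.
\end{equation}
By (a), the objects $S$ and $\sigma_H$ generate $\cT$. The $K$-fixed space of $\T_+\wedge_HY_H$ is $\T_+\wedge_HY_H^K$ if $K\le H$, and is a point otherwise. So it is $\T/H_+$ for $K=H$, and is contractible for every other closed subgroup $K$. Since $\T/H$ is a circle, \eqref{corep} gives
\begin{equation}\label{cells}
[\sigma_H,S]_*=\Q,\qquad[\sigma_H,\sigma_H]_*=\Q\oplus\Sigma\Q,\qquad[\sigma_H,\sigma_K]_*=0\quad(H\ne K).
\end{equation}

\begin{lemma}\label{koszul}
For each $H\in\cF$ there are an object $E_H\in\Loc(\sigma_H)$ and a map $E_H\to S$ inducing an isomorphism on $[\sigma_H,-]_*$. Moreover $[E_H,E_H]_*=\Q[c_H]$, where $c_H$ has degree $-2$ and lies in a triangle
\[
\sigma_H\longrightarrow E_H\xrightarrow{\ c_H\ }\Sigma^2E_H .
\]
\end{lemma}

\begin{proof}
Represent $\sigma_H$ by a cofibrant $\cR$-module. By \eqref{cells}, the homology of $\End(\sigma_H)$ is $\Lambda=\Q[m]/(m^2)$, with $|m|=1$. Let $A\subset\End(\sigma_H)$ be spanned by the identity, the cycles of degree $1$, and all elements of degree at least $2$. Then the evident maps
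\[
\Lambda\longleftarrow A\longrightarrow\End(\sigma_H)
\]
are quasi-isomorphisms of dg algebras. Apply Lemma~\ref{morita} to each of them. We obtain a fully faithful exact functor $F\colon\Ho(\Mod\Lambda)\to\cT$ with $F(\Lambda)\cong\sigma_H$, which has a right adjoint $F'$.

Let $E_H=FF'S\to S$ be the counit. Then $E_H\in\Loc(\sigma_H)$ because $F$ preserves sums. The counit is an isomorphism on $[\sigma_H,-]_*$ because $F$ is fully faithful. The dg $\Lambda$-module $M=F'S$ has homology $[\sigma_H,S]_*=\Q$, concentrated in degree zero. Since $\Lambda$ is nonnegatively graded, truncation gives quasi-isomorphisms of $\Lambda$-modules $M\leftarrow\tau_{\ge0}M\to\Q$. Thus $E_H\cong F(\Q)$.

The module $\Q$ has a cofibrant resolution with $\Lambda$-basis $y_0,y_1,\dots$, where $|y_k|=2k$, $dy_k=y_{k-1}m$ and $y_{-1}=0$. Let $c$ be the endomorphism $y_k\mapsto y_{k-1}$. Mapping the resolution to $\Q$ shows that $[\Q,\Q]_*=\Q[c]$. The map $c$ is surjective with kernel $\Lambda$, so there is a triangle $\Lambda\to\Q\xrightarrow{c}\Sigma^2\Q$. Now apply $F$.
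\end{proof}

\begin{proposition}\label{topframe}
The category $\Mod\cR$ has a frame with $\fib(\delta)\simeq S$ and $\cone(c_H)\simeq\sigma_H$.
\end{proposition}

\begin{proof}
Put $W_H=\Sigma E_H$, with the self-map $c_H$ of Lemma~\ref{koszul}. Define $U$ and $\delta$ by the triangle
\begin{equation}\label{isotropy}
\bigoplus_HE_H\longrightarrow S\longrightarrow U\xrightarrow{\ \delta\ }W=\bigoplus_HW_H .
\end{equation}
Represent $U$ and the $W_H$ by cofibrant modules. Fibrancy is automatic. We have $\fib(\delta)\simeq S$ and $\cone(c_H\colon\Sigma^{-2}W_H\to W_H)\simeq\sigma_H$, so (F3) holds.

\emph{Proof of} (F1). By \eqref{cells} and compactness, $[\sigma_H,-]_*$ vanishes on $\Loc(\sigma_K:K\ne H)$. Hence it vanishes on $\bigoplus_{K\ne H}W_K$. By \eqref{isotropy} and Lemma~\ref{koszul}, it also vanishes on $U$. Since $W_H\in\Loc(\sigma_H)$, the functor $[W_H,-]_*$ vanishes on these two objects as well. Therefore
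\[
[W,U]_*=0,\qquad[W,W]_*=\prod_H[W_H,W_H]_*=\cO .
\]
By \eqref{corep} and (a), $U$ is $H$-contractible for every finite $H$. The functor $\Phi^\T$ kills each $\sigma_H$, and hence kills $W$. So \eqref{isotropy} and (a) give
\[
[U,U]_*\cong[S,U]_*\cong\pi_*\Phi^\T U\cong\pi_*\Phi^\T S=\Q .
\]

\emph{Proof of} (F2). Mapping \eqref{isotropy} into $W$ gives a long exact sequence of $\cO$-modules
\begin{equation}\label{les}
\cdots\longrightarrow\cO\xrightarrow{\ 1\mapsto\delta\ }[U,W]_*\longrightarrow[S,W]_*\longrightarrow\cdots .
\end{equation}
We determine the effect of inverting $\cE$ on the last two terms.

Since $U$ is $H$-contractible and $\sigma_H$ is a retract of $\T/H_+$, fact (c) gives $[U,\sigma_H]_*=0$. So $c_H$ acts invertibly on $[U,W_H]_*=e_H[U,W]_*$. Thus $[U,W]_*=\cE^{-1}[U,W]_*$.

Let $Z_H$ be the mapping telescope of $W_H\xrightarrow{c_H}\Sigma^2W_H\xrightarrow{c_H}\cdots$. Since $[\sigma_H,W_H]_*$ is concentrated in one degree, $[\sigma_H,Z_H]_*=0$. But $Z_H\in\Loc(\sigma_H)$, so $Z_H=0$. Compactness of $S$ now shows that $c_H$ is locally nilpotent on $[S,W_H]_*$, and that $[S,W]_*=\bigoplus_H[S,W_H]_*$. Thus $\cE^{-1}[S,W]_*=0$.

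Inverting $\cE$ in \eqref{les} therefore gives an isomorphism $t\to[U,W]_*$ taking $1$ to $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{recognition} to the frames of Propositions~\ref{topframe} and~\ref{algframe}. Together with Theorem~\ref{linear}, this gives Quillen equivalences
\[
\text{rational $\T$-spectra}\ \simeq_Q\ \Mod\cR\ \longleftarrow\ \Mod\cB\ \longrightarrow\ \dgA ,
\]
where the arrows are left adjoints. The module represented by $B_\T$ goes to $S$ on the left and to $L_\T$ on the right. The module represented by $B_H$ goes to $\sigma_H$ and to $L_H$.
\end{proof}

\begin{remark}
A frame for $\Mod\cR$ depends only on the triangulated category $\Ho(\Mod\cR)$, since all objects are fibrant and we may choose any cofibrant representatives. So any model category as in Theorem~\ref{linear} whose homotopy category is equivalent to $\cT$ as a triangulated category is Quillen equivalent to $\dgA$. Thus we also recover the rigidity statement implicit in the Toda bracket argument of \cite{Sh02}.
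\end{remark}

\end{document}
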